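\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Str}{\operatorname{String}}

\begin{document}

\title{A Strict Model for Higher Lie Groupoids and Artin Stacks}
\author{Claude}
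\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Lie $n$-groupoid is functorially Morita equivalent to a strict $n$-fold groupoid in finite-dimensional manifolds, and that this yields an equivalence of homotopy theories. The same holds for higher Artin stacks.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A quotient which is too singular to be a manifold can often be described by a Lie groupoid. This consists of a manifold of objects, a manifold of arrows, and a smooth associative composition. When the arrows have symmetries of their own, as for gerbes or for moduli of complexes, one needs a higher version of this notion. The standard one is a \emph{Lie $n$-groupoid}: a simplicial manifold $K$ for which the restriction maps to horns
\begin{equation}\label{eqhorn}
K_m~\longrightarrow~\Hom(\Lambda^m_k,K)
\end{equation}
are surjective submersions, and are diffeomorphisms for $m>n$ (see \cite{H,Z}). The analogous objects in algebraic geometry present the higher Artin stacks (see \cite{P}).

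For $n\geq 2$ such an object has no composition law on its arrows, since a composite depends on the choice of a filler in \eqref{eqhorn}. The \emph{strictification problem} asks whether one can recover honest operations, satisfying their axioms exactly, by passing to a Morita equivalent object.

If we insist on the usual (globular) strict $n$-groupoids, we must in general give up finite dimension, even for $n=2$. The best known case is the string $2$-group, for which the difficulty was pointed out by Baez and Lauda in \cite{BL}. It has a strict model of infinite dimension (see \cite{BCSS}) and a finite-dimensional model which is not strict (see \cite{SP,W}). Similarly, a Lie algebroid need not integrate to a Lie groupoid (see \cite{CF}), and the finite-dimensional integration of Tseng and Zhu in \cite{TZ} is associative only up to isomorphism.

Homotopy theory offers another kind of strict object, the \emph{$n$-fold groupoid}, whose cells are cubes with $n$ commuting compositions. Loday used group objects of this kind to model connected homotopy types in \cite{L}, and Bullejos, Cegarra and Duskin obtained them from the ordinal subdivision of a simplicial group in \cite{BCD}. For non-connected spaces, Cegarra, Heredia and Remedios showed in \cite{CHR} that double groupoids with a filling condition model $2$-types. Blanc and Paoli associated an $n$-fold groupoid to any $n$-type in \cite{BP}, by taking the fundamental groupoid of the ordinal subdivision in each direction.

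The smooth form of the filling condition is part of Mackenzie's definition of a double Lie groupoid in \cite{M}; we call it \emph{fullness}. Mehta and Tang proved in \cite{MT} that a full double Lie groupoid determines a Lie $2$-groupoid. In the other direction, Kottke and Melrose represented higher abelian gerbes over a space by multisimplicial line bundles in \cite{KM}. As far as we are aware, it was not known whether an arbitrary Lie $n$-groupoid has a finite-dimensional $n$-fold model, even for $n=2$.

The obstacle to using the construction of \cite{BP} here is that it consists of $n$ successive quotients, which have no evident reason to be manifolds. We give a closed formula for the result, in terms of null-homotopies of maps out of joins of finite sets. The formula exhibits the one essential structure map as a local base change of \eqref{eqhorn}, for $m=n$. This solves the strictification problem in the following form:

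\begin{thma}
For each $n\geq1$ there is an adjunction between Lie $n$-groupoids and full $n$-fold Lie groupoids whose unit and counit are Morita equivalences. In particular, every Lie $n$-groupoid has a functorial strict finite-dimensional model, and the two homotopy theories are equivalent. The same is true for complex manifolds and for algebraic spaces.
\end{thma}
\noindent See Theorem \ref{tmain} and Corollary \ref{cmain} below.

\medskip
The cubical shape of these models is essential, and so is the freedom to enlarge the manifold of objects:

\begin{thmb}
The classifying stack of the string $2$-group of a compact, simple, simply connected Lie group is presented by a full double Lie groupoid of finite dimension. No such presentation is globular, and none has a single object.
\end{thmb}
\noindent See Corollary \ref{cstring} below.

\begin{para}\textbf{Notations and conventions.}
We fix $n\geq1$, and write $[m]=\{0,\dots,m\}$. A set is identified with the corresponding discrete simplicial set, so $[m]$ is the $0$-skeleton of $\Delta^m$. The join of simplicial sets is $L*M$, and the function complex is $K^L$. For $p=(p_1,\dots,p_n)$ we denote the representable $n$-fold simplicial set by $\Delta[p]=\Delta^{p_1}\boxtimes\dots\boxtimes\Delta^{p_n}$. Groupoids are identified with their nerves. Manifolds are second countable and finite-dimensional; the results hold with or without the Hausdorff condition.
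\end{para}

\begin{para}\textbf{Organization.}
Section \ref{sback} collects the definitions and the two results on bisimplicial sets which we use. In Section \ref{stotal} we pass from $n$-fold groupoids to $n$-groupoids, and in Section \ref{sfund} we construct the functor in the opposite direction. Section \ref{sstrict} compares the two and gives the applications.
\end{para}

\section{Background}\label{sback}

Our constructions take place in sheaves on a site $\C$, which is equipped with a class of maps called \emph{covers}. The three cases of interest are:
\begin{itemize}
\item[a)] smooth manifolds, with open coverings and surjective submersions;
\item[b)] complex manifolds, with open coverings and surjective holomorphic submersions;
\item[c)] algebraic spaces (of bounded size) over a base scheme, with \'etale coverings and smooth surjections.
\end{itemize}
We use only the following standard properties of these sites:
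\begin{itemize}
\item[(S1)] The topology is subcanonical, and the topos of sheaves has enough points.
\item[(S2)] Covers are epimorphisms of sheaves, include the isomorphisms, and are closed under composition. Their base changes exist in $\C$ and are covers.
\item[(S3)] Let $F\to U$ be a map of sheaves with $U\in\C$. If its base change to each member of a covering family of $U$ is a cover in $\C$, then $F\in\C$ and $F\to U$ is a cover.
\end{itemize}

A map of sheaves $F\to F'$ is called a cover if its base change to every $U\in\C$ is a cover in $\C$. Such maps are closed under composition and base change, and if $F'\in\C$ then $F\in\C$.

\begin{lemma}\label{ldescent}
If the base change of $F\to F'$ along an epimorphism of sheaves $F''\to F'$ is a cover, then $F\to F'$ is a cover.
\end{lemma}

\begin{proof}
Any map $U\to F'$ with $U\in\C$ lifts to $F''$ on the members of a covering family. Now apply (S3).
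\end{proof}

For a finite simplicial set $L$ and a simplicial sheaf $K$, we write $\Hom(L,K)$ for the sheaf $U\mapsto\Hom(L,K(U))$, and similarly in the $n$-fold simplicial case. It is a finite limit, so its formation commutes with stalks.

\begin{definition}
An \emph{$n$-groupoid in $\C$} is a simplicial sheaf $K$ with $K_0\in\C$, such that \eqref{eqhorn} is a cover for all $m\geq1$ and $0\leq k\leq m$, and an isomorphism for $m>n$.
\end{definition}

The stalks of $K$ are thus Kan complexes with unique fillers for horns of dimension $>n$. In particular, their homotopy groups vanish above dimension $n$.

An \emph{expansion} is an inclusion of simplicial sets obtained by attaching finitely many simplices along horns. If $L\subseteq M$ is an expansion and $K$ is an $n$-groupoid in $\C$, then $\Hom(M,K)\to\Hom(L,K)$ is a cover.

\begin{lemma}\label{lcone}
Let $L\subseteq M$ be subcomplexes of a simplex which are both cones with apex a given vertex $v$. Then $L\subseteq M$ is an expansion.
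\end{lemma}

\begin{proof}
List the simplices $\rho$ of $M$ which do not contain $v$ and do not lie in $L$, in order of increasing dimension. Attach the simplices $\rho\cup\{v\}$ in this order. Each meets the preceding stage in its horn at $v$.
\end{proof}

In particular, the inclusion of any non-empty face in $\Delta^m$ is an expansion, so each $K_m$ lies in $\C$. In case a) we thus recover the Lie $n$-groupoids.

\begin{definition}\label{dfull}
Let $p\neq0$, let $S=\{i\mid p_i>0\}$, and choose $v_i\in[p_i]$ for each $i\in S$. The corresponding \emph{multihorn} is
$$
\Lambda[p,v]~=~\bigcup_{i\in S}\Delta^{p_1}\boxtimes\dots\boxtimes\Lambda^{p_i}_{v_i}\boxtimes\dots\boxtimes\Delta^{p_n}~\subset~\Delta[p].
$$
An \emph{$n$-fold groupoid} is an $n$-fold simplicial sheaf $G$ which is a groupoid in each direction. We call it a \emph{full $n$-fold groupoid in $\C$} if $G_{0,\dots,0}\in\C$ and the map
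\begin{equation}\label{eqcorner}
G_p~\longrightarrow~\Hom(\Lambda[p,v],G)
\end{equation}
is a cover whenever $0\neq p\in\{0,1\}^n$ and all $v_i=0$.
\end{definition}

For such $p$, the map \eqref{eqcorner} sends a cube to the family of its source faces. When $n=2$ the condition says that the two source maps on arrows and the double source map on squares are covers. In case a) this is the definition of \cite{M}.

\begin{lemma}\label{lmulti}
Let $G$ be a full $n$-fold groupoid in $\C$.
\begin{itemize}
\item[a)] The map \eqref{eqcorner} is a cover for every multihorn, and an isomorphism if some $p_i\geq2$.
\item[b)] Every $G_p$ lies in $\C$, and all face maps of $G$ are covers.
\end{itemize}
\end{lemma}

\begin{proof}
If all $p_i\leq1$, inversion in direction $i$ exchanges the two faces in that direction and commutes with the others. This reduces a) to the case $v=0$.

Suppose that $p_1\geq2$, say. Since $G$ is a groupoid in the first direction, every map $\Lambda^{p_1}_{v_1}\boxtimes B\to G$ extends uniquely to $\Delta^{p_1}\boxtimes B$ when $B$ is representable, and hence for any $B$. We can write $\Delta[p]=\Delta^{p_1}\boxtimes B$ and $\Lambda[p,v]=(\Lambda^{p_1}_{v_1}\boxtimes B)\cup(\Delta^{p_1}\boxtimes A)$ with $A\subseteq B$. Unique extension for $B$ and for $A$ shows that \eqref{eqcorner} is an isomorphism.

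For b), build each $\Delta^{p_i}$ from a vertex $\tau_i^0$ by attaching simplices $\tau_i^1,\tau_i^2,\dots$ along horns. Attach the products $\tau_1^{j_1}\boxtimes\dots\boxtimes\tau_n^{j_n}$ in lexicographic order. Each one after the first is attached along a multihorn, so $G_p\to G_{0,\dots,0}$ is a cover by a). By Lemma \ref{lcone} we can arrange that the filtration of $\Delta^{p_1}$ passes through a given face, and then the corresponding face map is a cover too. The other directions are symmetric.
\end{proof}

\begin{definition}
A map of simplicial sheaves is a \emph{Morita equivalence} if it is a weak equivalence on all stalks, that is, if it induces an equivalence of the associated stacks (see \cite{J}). A map of $n$-fold simplicial sheaves is a Morita equivalence if its diagonal is one. The stack \emph{presented} by $G$ is that associated to $\diag G$.
\end{definition}

The \emph{ordinal subdivision} of a simplicial set or sheaf $K$ is the $n$-fold simplicial object
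$$
(\Or_nK)_p~=~\Hom(\Delta^{p_1}*\dots*\Delta^{p_n},K).
$$
The functor $\Or_n$ has a right adjoint $T_n$, the \emph{total complex}, given by $(T_nX)_m=\Hom(\Or_n\Delta^m,X)$. For $n=2$ this is the construction of Artin and Mazur in \cite{AM}, and we have:

\begin{theorem}[\cite{CR}, \cite{St}]\label{tcited}
For every bisimplicial set $X$ there is a natural weak equivalence $\diag X\to T_2X$. For every simplicial set $K$, the unit $K\to T_2\Or_2K$ is a weak equivalence.
\end{theorem}

\begin{corollary}\label{ctotal}
For every $n$-fold simplicial sheaf $X$ there is a natural Morita equivalence $\diag X\to T_nX$, so $T_n$ preserves and reflects Morita equivalences. For every simplicial sheaf $K$, the unit $K\to T_n\Or_nK$ is a Morita equivalence.
\end{corollary}

\begin{proof}
All these functors commute with stalks, so we may work with sets, and use induction on $n$. We have $\Or_n=\Or'\Or_{n-1}$ and $T_n=T_{n-1}T'$, where $\Or'$ applies $\Or_2$ to the last index and $T'$ applies $T_2$ to the last two. A map which is a weak equivalence in the last index, for all values of the other indices, is a weak equivalence on diagonals. Hence Theorem \ref{tcited} and the induction hypothesis give weak equivalences $\diag X\to\diag T'X\to T_{n-1}T'X$ and
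$$
K~\to~T_{n-1}\Or_{n-1}K~\to~T_{n-1}T'\Or'\Or_{n-1}K.
$$
These are the required maps.
\end{proof}

\section{The total complex of a full $n$-fold groupoid}\label{stotal}

We first extend the theorem of Mehta and Tang to all $n$. This comes down to a combinatorial property of the subdivided simplex.

\begin{lemma}\label{lshell}
For $m\geq1$ and $0\leq k\leq m$, the complex $\Or_n\Delta^m$ is obtained from $\Or_n\Lambda^m_k$ by attaching finitely many cells $\Delta[p]$ along multihorns, each with $p_1+\dots+p_n=m$.
\end{lemma}

\begin{proof}
The complex $\Or_n\Delta^m$ is contained in $\Delta^m\boxtimes\dots\boxtimes\Delta^m$. Its non-degenerate cells are the tuples $F=(F_1,\dots,F_n)$ of non-empty subsets of $[m]$ with $\max F_i\leq\min F_{i+1}$. Call $F$ \emph{new} if it does not lie in $\Or_n\Lambda^m_k$, that is, if $\bigcup_iF_i\supseteq[m]\setminus\{k\}$.

For each sequence of integers $a=(0=a_0\leq a_1\leq\dots\leq a_n=m)$, let $P_a$ be the cell whose $i$-th entry is the interval $[a_{i-1},a_i]$. It is a copy of $\Delta[p]$ with $p_i=a_i-a_{i-1}$, so $\sum p_i=m$. Let $v_i$ be the point of $[a_{i-1},a_i]$ nearest to $k$. Let $N_a$ be the set of faces $F$ of $P_a$ such that
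$$
[a_{i-1},a_i]\setminus F_i~\subseteq~\{v_i\}\qquad\text{for all } i.
$$
The remaining faces of $P_a$ form the multihorn at the vertices $v_i$. Finally, for a new cell $F$ and $0<i<n$, let $a(F)_i$ be the point of $[\max F_i,\min F_{i+1}]$ nearest to $k$, and put $a(F)_0=0$, $a(F)_n=m$.

We make three observations.

\smallskip
a) \emph{A new cell $F$ lies in $N_a$ for $a=a(F)$.} Clearly $F$ is a face of $P_a$. Let $u\in[a_{i-1},a_i]\setminus F_i$. If $u=k$, then $u=v_i$. Otherwise $u$ lies in some $F_j$ with $j\neq i$, say $j>i$. Then $u\geq\min F_{i+1}\geq a_i$, so $u=a_i>\max F_i$. By the definition of $a_i$ this forces $k\geq a_i$, so again $u=v_i$. The case $j<i$ is symmetric.

\smallskip
b) \emph{Each $F\in N_a$ is new, and $a(F)=a$.} If $u<k$, choose $i$ with $a_{i-1}\leq u<a_i$. Then $v_i>u$, so $u\in F_i$. The case $u>k$ is symmetric, so $F$ is new. Next, $a_i$ lies in $[\max F_i,\min F_{i+1}]$. If $a_i<k$, then either $a_{i+1}=a_i$ or $v_{i+1}>a_i$. In both cases $a_i=\min F_{i+1}$, which is then the point of the interval nearest to $k$. The case $a_i>k$ is symmetric, and the case $a_i=k$ is clear.

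\smallskip
c) Put $|a|=\sum_i|a_i-k|$. \emph{If $F$ is a new face of $P_a$, then $a(F)=a$ or $|a(F)|<|a|$.} Indeed, $a_i$ lies in $[\max F_i,\min F_{i+1}]$, and $a(F)_i$ is the unique point of this interval nearest to $k$.

\smallskip
Now attach the cells $P_a$ in an order for which $|a|$ is non-decreasing. By a), this exhausts $\Or_n\Delta^m$. A face of $P_a$ outside $N_a$ is either not new or, by a) and c), a face of an earlier cell. A face in $N_a$ is new and, by b) and c), is not a face of an earlier cell. So $P_a$ is attached exactly along its multihorn.
\end{proof}

\begin{proposition}\label{ptotal}
If $G$ is a full $n$-fold groupoid in $\C$, then $T_nG$ is an $n$-groupoid in $\C$.
\end{proposition}

\begin{proof}
We have $(T_nG)_0=G_{0,\dots,0}\in\C$. By adjunction, the map \eqref{eqhorn} for $T_nG$ is $\Hom(\Or_n\Delta^m,G)\to\Hom(\Or_n\Lambda^m_k,G)$. By Lemma \ref{lshell}, this is a composite of base changes of maps \eqref{eqcorner} with $\sum p_i=m$. These are covers by Lemma \ref{lmulti}. If $m>n$, each such $p$ has an entry $p_i\geq2$, so they are isomorphisms.
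\end{proof}

\section{The fundamental $n$-fold groupoid}\label{sfund}

To go in the other direction, we consider maps into $K$ together with a null-homotopy. The map is recorded exactly, and the null-homotopy only up to deformation.

\begin{para}\textbf{Null-homotopies.}
For a finite simplicial set $L$, let $CL=(L\times\Delta^1)\amalg_{L\times\{1\}}\Delta^0$. It contains $L=L\times\{0\}$, it is contractible, and $C\emptyset=\Delta^0$. For a simplicial set $K$ put
\begin{equation}\label{eqphi}
\Phi(L)~=~\Hom(L,K)\times_{K^L}K^{CL},\qquad \phi(L)~=~\pi_0\Phi(L),
\end{equation}
where $\Hom(L,K)$ is the discrete set of vertices of $K^L$. Since $C$ preserves connected colimits, $\Phi$ takes finite connected colimits to limits.

For a simplicial sheaf $K$, the same formulas define a simplicial sheaf $\Phi(L)$ and a sheaf $\phi(L)$, and both commute with stalks.
\end{para}

\begin{lemma}\label{lphi}
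Let $K$ be a Kan complex with unique fillers for horns of dimension $>n$.
\begin{itemize}
\item[a)] For $L\subseteq M$, the map $\Phi(M)\to\Phi(L)$ is a Kan fibration which is surjective in each degree.
\item[b)] If $L$ is contractible, then $\phi(L)\to\Hom(L,K)$ is a bijection.
\item[c)] If $L$ is $(n-2)$-connected (non-empty, for $n=1$), then $\Phi(L)\to\phi(L)$ is a weak equivalence.
\item[d)] If $L$, $M$ and $L\cap M$ are $(n-2)$-connected, then
$$
\phi(L\cup M)~\cong~\phi(L)\times_{\phi(L\cap M)}\phi(M).
$$
\item[e)] The map $K_n=\phi(\Delta^n)\to\phi(\partial\Delta^n)$ is a bijection.
\end{itemize}
\end{lemma}

\begin{proof}
The map in a) factors as
$$
\Phi(M)~\to~\Hom(M,K)\times_{K^L}K^{CL}~\to~\Phi(L).
$$
The first map is a base change of the fibration $K^{CM}\to K^M\times_{K^L}K^{CL}$. The second is a base change of $\Hom(M,K)\to\Hom(L,K)$, which is a fibration since both sides are discrete. The vertices of $\Phi(L)$ are the maps $CL\to K$, and these extend over the trivial cofibration $CL\subseteq CM$. A fibration which is surjective on vertices is surjective in each degree, so a) holds. As $\Phi(\emptyset)=K$, each $\Phi(L)$ is a Kan complex.

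If $L$ is contractible, $K^{CL}\to K^L$ is a trivial fibration. This gives b).

In general, $\Phi(L)$ is the disjoint union of the fibers of $K^{CL}\to K^L$ over the vertices. A non-empty fiber lies over a null-homotopic map, so it is equivalent to the fiber over a constant map. The latter is a space of pointed maps $CL/L\to K$. Under the hypothesis of c), $CL/L$ is $(n-1)$-connected. Since $K$ is an $n$-type, this mapping space is homotopy discrete, which proves c).

By a), $\Phi(L\cup M)=\Phi(L)\times_{\Phi(L\cap M)}\Phi(M)$ is a homotopy pullback, so d) follows from c).

The map in e) is surjective by a). Suppose $x,y\in K_n$ have the same image, and extend them to $\tilde x,\tilde y\colon C\Delta^n\to K$. Then $x$ and $y$ have the same boundary, and the restrictions of $\tilde x$ and $\tilde y$ to $C\partial\Delta^n$ are homotopic relative to $\partial\Delta^n$. Since $C\partial\Delta^n\subset C\Delta^n$ is a trivial cofibration, this homotopy extends to one from $\tilde x$ to $\tilde y$. Hence $x$ and $y$ are homotopic relative to their boundary. So there is $z\in K_{n+1}$ with $d_iz=d_is_nx$ for $i\leq n$ and $d_{n+1}z=y$. By uniqueness of fillers $z=s_nx$, and thus $y=x$.
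\end{proof}

\begin{definition}\label{dpi}
The \emph{fundamental $n$-fold groupoid} of an $n$-groupoid $K$ in $\C$ is the $n$-fold simplicial sheaf
$$
(\Pi_nK)_p~=~\phi(J_p),\qquad\text{where } J_p=[p_1]*\dots*[p_n]
$$
is the join of the discrete sets $[p_i]$. By Lemma \ref{lphi}\,b), $(\Or_nK)_p=\phi(\Delta^{p_1}*\dots*\Delta^{p_n})$. Restriction to $J_p$ therefore defines a natural map $\gamma\colon\Or_nK\to\Pi_nK$.
\end{definition}

Note that a join of $n$ non-empty simplicial sets is $(n-2)$-connected, so parts c) and d) of Lemma \ref{lphi} apply to it.

\begin{example}
For $n=2$, the objects of $\Pi_2K$ are the edges of $K$. The arrows in one direction are the pairs of edges with a common target, and in the other the pairs with a common source. A square is a quadrilateral of edges $x_i\to y_j$ ($i,j=0,1$), together with a homotopy class of discs bounding it. Squares are composed by gluing the discs along two common edges, so no edges of $K$ are ever composed.
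\end{example}

\begin{lemma}\label{lresol}
Let $K$ be as in Lemma \ref{lphi}, and let $L$ and $L'$ be finite simplicial sets, possibly empty. Then the augmentations of the two bisimplicial sets
$$
s\mapsto\Phi(L*\Delta^s*L')\qquad\text{and}\qquad s\mapsto\Phi(L*[s]*L')
$$
to $\Phi(L*L')$ are weak equivalences on diagonals.
\end{lemma}

\begin{proof}
Fix a degree $q$ and an element $z\in\Phi(L*L')_q$. Let $Z_s$ be the fiber of $\Phi(L*\Delta^s*L')_q$ over $z$. The functor $A\mapsto L*A*L'$, with values in simplicial sets under $L*L'$, preserves colimits. Hence for finite $A$, the set $\Hom(A,Z)$ is the fiber of $\Phi(L*A*L')_q$ over $z$. By Lemma \ref{lphi}\,a), $Z_s\to\Hom(\partial\Delta^s,Z)$ is surjective for all $s\geq0$, so $Z$ is contractible. The first augmentation is therefore a weak equivalence for each fixed $q$, and hence on diagonals.

The same argument applies to the second, since the $0$-skeleton functor preserves colimits and monomorphisms.
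\end{proof}

The next result shows that on stalks $\Pi_n$ is the iterated fundamental groupoid of the ordinal subdivision, as in \cite{BP}.

\begin{proposition}\label{puniv}
Let $K$ be an $n$-groupoid in $\C$. Then $\Pi_nK$ is an $n$-fold groupoid, and $\gamma$ is a Morita equivalence. Every map from $\Or_nK$ to an $n$-fold groupoid factors uniquely through $\gamma$.
\end{proposition}

\begin{proof}
Fix all indices but $p_i$. For a non-empty finite set $A$, let $E(A)$ be $\phi$ of the join with $A$ in the $i$-th place. By Lemma \ref{lphi}\,d), applied to stalks,
$$
E(A\cup B)~\cong~E(A)\times_{E(A\cap B)}E(B)\qquad\text{if } A\cap B\neq\emptyset.
$$
The decompositions $[s]=[s-1]\cup\{s-1,s\}$ show that $s\mapsto E([s])$ is a category. The decompositions $[2]=\{0,1\}\cup\{0,2\}=\{0,2\}\cup\{1,2\}$ show that it is a groupoid.

Now factor $\gamma$ as $Y^n\to Y^{n-1}\to\dots\to Y^0$, where
$$
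Y^r_p~=~\phi(\Delta^{p_1}*\dots*\Delta^{p_r}*[p_{r+1}]*\dots*[p_n]).
$$
When all indices but $s=p_r$ are fixed, $Y^r\to Y^{r-1}$ is a map of simplicial sheaves of the form
\begin{equation}\label{eqstep}
\phi(L*\Delta^s*L')~\longrightarrow~\phi(L*[s]*L').
\end{equation}
By Lemmas \ref{lphi}\,c) and \ref{lresol}, this is a weak equivalence on stalks. Hence each $Y^r\to Y^{r-1}$ is a Morita equivalence, and so is $\gamma$.

Moreover, \eqref{eqstep} is the identity for $s=0$, and its target is a groupoid by the argument of the first paragraph. A weak equivalence from a simplicial set to a groupoid which is bijective on vertices identifies the target with the fundamental groupoid of the source. The sheafified fundamental groupoid commutes with stalks, so \eqref{eqstep} is the universal map from its source to a groupoid in sheaves.

Thus any map from $Y^r$ to an $n$-fold groupoid factors uniquely through $Y^{r-1}$ for each value of the other indices. By uniqueness, these factorizations are natural in those indices. Descending induction on $r$ completes the proof.
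\end{proof}

It remains to see that these sheaves are geometric.

\begin{proposition}\label{pfull}
If $K$ is an $n$-groupoid in $\C$, then $\Pi_nK$ is a full $n$-fold groupoid in $\C$.
\end{proposition}

\begin{proof}
If some $p_j=0$, then $J_p$ is a cone, so $(\Pi_nK)_p=\Hom(J_p,K)$ by Lemma \ref{lphi}\,b). In particular, $(\Pi_nK)_{0,\dots,0}=K_{n-1}\in\C$.

Let $0\neq p\in\{0,1\}^n$. Put $J=J_p$, and let $J^-$ be the union of the subcomplexes $J_{p'}$ with $p'\leq p$ and $p'\neq p$. Each such $p'$ has an entry $0$, and the intersection of two of these subcomplexes is the one indexed by the minimum of the indices. The multihorn $\Lambda[p,0]$ is the union of the $\Delta[p']$ in the same pattern. Hence $\Hom(\Lambda[p,0],\Pi_nK)=\Hom(J^-,K)$, and we must show that
$$
c\colon\phi(J)~\longrightarrow~\Hom(J^-,K)
$$
is a cover. There are two cases.

\smallskip
a) Suppose some $p_j=0$. Then $J^-$ and $J$ are cones with apex the vertex of the $j$-th factor. So $c$ is the restriction $\Hom(J,K)\to\Hom(J^-,K)$, which is a cover by Lemma \ref{lcone}.

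\smallskip
b) Suppose $p=(1,\dots,1)$. Then $J$ is the boundary of the $n$-dimensional cross-polytope. The disc $J^-$ is obtained from it by removing the interior of the $(n-1)$-simplex $\sigma=\{1\}*\dots*\{1\}$. Thus $c$ is the restriction $\phi(J)\to\phi(J^-)$.

Identify $\sigma$ with the face $d_0\Delta^n$, and put
$$
M~=~J^-\cup_{\partial\sigma}\Lambda^n_0~\subset~M^+~=~J\cup_\sigma\partial\Delta^n.
$$
Then $M$ is an $(n-1)$-sphere, and $M^+$ is obtained from $M$ by attaching $\sigma$. It can therefore be written in two ways:
$$
M\cup_{J^-}J~=~M^+~=~M\cup_{\Lambda^n_0}\partial\Delta^n.
$$
All the complexes in this display are $(n-2)$-connected. Parts b), d) and e) of Lemma \ref{lphi} thus give isomorphisms of sheaves over $\phi(M)$:
\begin{equation}\label{eqkey}
\phi(M)\times_{\phi(J^-)}\phi(J)~\cong~\phi(M^+)~\cong~\phi(M)\times_{\Hom(\Lambda^n_0,K)}K_n.
\end{equation}
The right side is a cover of $\phi(M)$, being a base change of \eqref{eqhorn}. The left side is the base change of $c$ along $\phi(M)\to\phi(J^-)$, which is an epimorphism by Lemma \ref{lphi}\,a). So $c$ is a cover by Lemma \ref{ldescent}.
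\end{proof}

\begin{remark}
Suppose $p_j=0$, and consider the groupoid of $\Pi_nK$ in a direction $i\neq j$. It is the kernel pair of a restriction $\Hom(L*\Delta^0*L',K)\to\Hom(L*L',K)$, which is a cover by Lemma \ref{lcone}. Thus the cubes of dimension $<n$ form equivalence relations in each of their directions. This is a geometric form of the homotopical discreteness imposed in \cite{BP}.
\end{remark}

\section{Strict models of higher stacks}\label{sstrict}

We can now compare the two notions of higher groupoid.

\begin{theorem}\label{tmain}
Let $\C$ satisfy \textup{(S1)--(S3)}. The functor $\Pi_n$, from $n$-groupoids in $\C$ to full $n$-fold groupoids in $\C$, is left adjoint to $T_n$. The unit $\eta\colon K\to T_n\Pi_nK$ and the counit $\varepsilon\colon\Pi_nT_nG\to G$ are Morita equivalences. Both functors preserve Morita equivalences and finite products.
\end{theorem}

\begin{proof}
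The functors take values in the stated categories by Propositions \ref{ptotal} and \ref{pfull}. By Proposition \ref{puniv}, maps $\Pi_nK\to G$ correspond naturally to maps $\Or_nK\to G$, and hence to maps $K\to T_nG$.

The unit is the composite
$$
K~\longrightarrow~T_n\Or_nK~\xrightarrow{\,T_n\gamma\,}~T_n\Pi_nK,
$$
which is a Morita equivalence by Corollary \ref{ctotal} and Proposition \ref{puniv}. Since $T_n\varepsilon\circ\eta_{T_nG}$ is the identity, $T_n\varepsilon$ is a Morita equivalence. So is $\varepsilon$, because $T_n$ reflects them. For the same reason, naturality of $\eta$ shows that $\Pi_n$ preserves Morita equivalences.

Finally, $T_n$ is a right adjoint, and \eqref{eqphi} preserves finite products in $K$.
\end{proof}

\begin{corollary}\label{cmain}
A stack on $\C$ is presented by an $n$-groupoid in $\C$ if and only if it is presented by a full $n$-fold groupoid in $\C$. The functors $\Pi_n$ and $T_n$ induce inverse equivalences of the simplicial localizations of the two categories at the Morita equivalences.
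\end{corollary}

\begin{proof}
The first claim follows from the Morita equivalences $K\to T_n\Pi_nK\leftarrow\diag\Pi_nK$ and $\diag G\to T_nG$. The second holds for any two functors which preserve the equivalences and whose composites are related to the identities by natural equivalences (see \cite[\S3]{DK}).
\end{proof}

\begin{example}
By \cite{P}, every higher Artin stack is presented by an $n$-groupoid in schemes for some $n$. It is therefore presented by a strict $n$-fold groupoid in algebraic spaces, all of whose face maps are smooth surjections.

By \cite{Z}, the stacky groupoid which integrates a Lie algebroid in \cite{TZ} corresponds to a Lie $2$-groupoid (possibly non-Hausdorff). So for every Lie algebroid, integrable or not, this integration is Morita equivalent to a double Lie groupoid.
\end{example}

Our last application concerns a compact, simple, simply connected Lie group $\Gamma$. For compact groups there is a natural isomorphism between $H^4(B\Gamma;\mathbb Z)$ and the homotopy classes of maps of smooth stacks $\BB\Gamma\to\BB^3U(1)$. The stack $\BB\Str(\Gamma)$ is the homotopy fiber of the map corresponding to a generator $\lambda$, and it is presented by a Lie $2$-groupoid (see \cite{SP,W,Z}). We call a double groupoid \emph{globular} if all its arrows in one of the two directions are identities, so that it is a strict $2$-groupoid.

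\begin{corollary}\label{cstring}
The stack $\BB\Str(\Gamma)$ is presented by a full double Lie groupoid. Any such presentation has more than one object and is not globular.
\end{corollary}

\begin{proof}
Existence follows from Corollary \ref{cmain}. Let $D$ be a presentation and $x$ an object of $D$. Let $H_1$ and $H_2$ be the isotropy Lie groups at $x$ of the Lie groupoids $D_{\bullet,0}$ and $D_{0,\bullet}$. The inclusions of these groups give maps of stacks
$$
\BB H_i~\to~\BB\Str(\Gamma)~\to~\BB\Gamma.
$$
After trivializing the $\Gamma$-torsor at $x$, we obtain smooth homomorphisms $\rho_i\colon H_i\to\Gamma$.

The image of $d\rho_i$ is abelian. Otherwise, being a non-abelian subalgebra of a compact Lie algebra, it contains a copy of $\mathfrak{su}(2)$. By Levi's theorem this lifts to the Lie algebra of $H_i$. We thus get a non-trivial homomorphism $\iota\colon SU(2)\to\Gamma$ which factors through $H_i$. Then $\BB\iota$ lifts to $\BB\Str(\Gamma)$, so $\iota^*\lambda=0$. This is impossible, since under the Chern--Weil isomorphism $\lambda$ is a non-zero multiple of the Killing form, which is definite.

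It follows that the map
$$
\mu\colon H_1\times H_2\to\Gamma,\qquad \mu(h_1,h_2)=\rho_1(h_1)\rho_2(h_2),
$$
has rank at most $2\rk\Gamma<\dim\Gamma$ everywhere. By Sard's theorem it is not surjective.

On the other hand, evaluate the sheaves on the one-point manifold. Then $T_2D$ becomes a Kan complex, and the map to $\BB\Gamma$ identifies $\pi_1(T_2D,x)$ with the abstract group $\Gamma$. Each element of this group is represented by an edge of $T_2D$ from $x$ to $x$. Such an edge is a map $\Or_2\Delta^1\to D$, that is, a path consisting of an arrow of $D_{0,\bullet}$ followed by an arrow of $D_{\bullet,0}$. If $D$ has one object, or is globular, both arrows are loops at $x$. Then $\mu$ is surjective, which is a contradiction.
\end{proof}

\end{document}
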